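\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bR{\mathbb{R}}
\newcommand\bL{\mathbb{L}}
\newcommand\bA{\mathbb{A}}
\newcommand\sL{\mathscr{L}}
\newcommand\frH{\mathfrak{H}}
\newcommand\fp{\mathfrak{p}}
\newcommand\cD{\mathcal{D}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cR{\mathcal{R}}
\newcommand\cX{\mathcal{X}}
\newcommand\osc{\operatorname{osc}}

\begin{document}

\title[The range of weights for degenerate equations]{The sharp range of weights for nondivergence form equations with degenerate coefficients}
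\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the power weights $x_d^{\theta-1}$ for which parabolic equations with leading coefficients $x_d^2a_{ij}$ are uniquely solvable in mixed-norm Sobolev spaces on the half space. The $a_{ij}$ are partially BMO at small scales, and the lower-order coefficients are bounded and measurable. Two exponents $\alpha<\beta$, defined by positive supersolutions, take the place of the indicial roots. If $d=1$, or if the tangential oscillation of the coefficients vanishes as $x_d\to0$ and $x_d\to\infty$, solvability holds exactly when $\alpha p<\theta<\beta p$. Without an oscillation condition it holds when $\alpha p<\theta<\beta p-(d-1)$. We show that the loss $d-1$ is sharp and decide the endpoint. Elliptic equations are also treated.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the parabolic equation
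\begin{equation}\label{para}
\sL u+\lambda c_0u=f\quad\text{in }\Omega_T:=(-\infty,T)\times\bR^d_+
\end{equation}
and its elliptic counterpart
\begin{equation}\label{ell}
\sL_eu+\lambda c_0u=f\quad\text{in }\bR^d_+:=\{x=(x',x_d):x_d>0\},
\end{equation}
where $\lambda\ge0$, $T\in(-\infty,\infty]$, and
\[
\sL_eu:=-x_d^2a_{ij}D_{ij}u+x_db_iD_iu+cu,\qquad \sL u:=u_t+\sL_eu .
\]
The coefficients are measurable on $\Omega:=\Omega_\infty$ and satisfy, for some $\nu\in(0,1]$ and $K\ge1$,
\begin{equation}\label{bounds}
a_{ij}\xi_i\xi_j\ge\nu|\xi|^2,\quad |a_{ij}|\le\nu^{-1},\quad |b_i|,|c|\le K,\quad K^{-1}\le c_0\le K.
\end{equation}
A coefficient $a_0\in[K^{-1},K]$ of $u_t$ can be removed by division. The role of a boundary condition is played by the weight in $L_p(x_d^{\theta-1}dx)$, and we ask which $\theta$ give a well-posed problem.

Powers of $x_d$ suggest an answer. With $X=(t,x)$,
\begin{equation}\label{indicial}
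\sL x_d^{-z}=-\fp(X,z)\,x_d^{-z},\qquad \fp(X,z):=a_{dd}z^2+(a_{dd}+b_d)z-c .
\end{equation}
If the ratios $b_d/a_{dd}$ and $c/a_{dd}$ are constant, then so are the roots of $\fp$. When these are real numbers $\alpha<\beta$, Dong and Ryu \cite[Theorem 2.4]{DR} proved solvability for $\alpha p<\theta<\beta p$, and they showed that this range is optimal for constant coefficients. Their theorem has two structural hypotheses. The ratios must be constant up to a small error. In addition, all coefficients must have small partial mean oscillation in all balls $B_\rho(x)$ with $\rho\le\rho_0x_d$, where $\rho_0$ is close to $1$.

We remove the first hypothesis and find the exact cost of dropping the second. The only standing regularity assumption is on $a_{ij}$, at arbitrarily small scales. Let $(\alpha,\beta)$ be the interval of those $\mu$ for which $\sL$ has a strict supersolution comparable to $x_d^{-\mu}$. For constant ratios this is the interval between the roots. There are two regimes.

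\smallskip
\noindent\textbf{Vanishing tangential oscillation.} Suppose that $d=1$, or that the mean oscillation of the coefficients in $x'$ at scale $x_d$ tends to zero as $x_d\to0$ and $x_d\to\infty$. Then \eqref{para} is well posed if and only if
\[
\alpha p<\theta<\beta p .
\]
For a given $\theta$ in this range, small oscillation near the two ends is enough (Theorem \ref{thmA}).

\smallskip
\noindent\textbf{Arbitrary oscillation.} One would like the same range to be valid for every operator. This is false for $d\ge2$, even when $b=c=0$ and the $a_{ij}$ are smooth. What always holds is solvability for
\[
\alpha p<\theta<\beta p-(d-1).
\]
For operators with constant ratios and $d\ge 2$, the set of exponents that work for all of them is exactly $(\alpha p,\beta p-d+1]$, right endpoint included (Theorems \ref{thmB} and \ref{thmC}). For instance, when $b=c=0$ the familiar range $-p<\theta<0$ becomes $-p<\theta\le1-d$.

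\smallskip
Both results allow mixed norms and Muckenhoupt weights in time, and $c_0$ is only measurable. The proofs compare the powers of a positive resolvent of $\sL$ in $L_p$ with the same powers in $L_\infty$, where the maximum principle is available.

We turn to earlier work. The weighted spaces and the localization by dilations go back to Krylov \cite{Kr99}. Continuous leading coefficients were treated in \cite{Kim07}, and partially BMO coefficients with small lower-order terms in \cite{DK15}. The closest result is \cite{DR}; its divergence form companion \cite{DRdiv} also assumes constant ratios. Recently Kim and Ryu \cite{KR} studied, for large $\lambda$, elliptic equations that degenerate only in the normal direction. Our small-scale assumption is that of \cite{D12,DK18}. The restriction it places on $a_{dd}$ cannot be dropped for any $p\ne2$, by \cite{Kr16,DL}.

Barriers built from powers of the distance are standard in the H\"older theory of these operators \cite{GL,HX1}, where variable roots have also been considered \cite{HX2}. Seo \cite{Seo} used superharmonic functions to obtain weighted $L_p$ estimates in nonsmooth domains. Our definition of $\alpha$ and $\beta$ is modelled on the generalized principal eigenvalue of \cite{BNV}. The two regimes have an analogue for the Laplace--Beltrami operator, whose $L_p$ spectrum is independent of $p$ under subexponential volume growth \cite{St} but depends on $p$ in hyperbolic space \cite{DST}.

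Section \ref{sec2} states the results. The parabolic theorems are proved in Section \ref{sec3} and the elliptic one in Section \ref{sec4}. Section \ref{sec5} contains the counterexamples.

\section{Main results}\label{sec2}

\subsection{Notation and function spaces}

Points of $\Omega$ are written $X=(t,x)$ and $Y=(s,y)$. Balls in $\bR^{d-1}$ are denoted by $B'_r(x')$, and $f\approx g$ means $N^{-1}f\le g\le Nf$. Throughout, $p,q\in(1,\infty)$, $\theta\in\bR$, and $\omega$ is a Muckenhoupt weight on $\bR$ with $[\omega]_{A_q}\le K_0$. We put
\[
\cD u:=|u|+|u_t|+x_d|D_xu|+x_d^2|D_x^2u| .
\]
The spaces are those of \cite{DR}:
\[
L_{p,\theta}:=L_p(\bR^d_+,x_d^{\theta-1}dx),\qquad
\bL_{q,p,\theta,\omega}(T):=L_q((-\infty,T),\omega\,dt;L_{p,\theta}).
\]
The spaces $H^2_{p,\theta}$ and $\frH^2_{q,p,\theta,\omega}(T)$ consist of the functions $u(x)$ and $u(t,x)$ for which $\cD u$ belongs to $L_{p,\theta}$ and $\bL_{q,p,\theta,\omega}(T)$, respectively. Smooth compactly supported functions are dense in $H^2_{p,\theta}$ and in $\frH^2_{q,p,\theta,\omega}(\infty)$; see \cite{Kr99,DR}.

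\subsection{Parabolic equations}

In the following assumption $\rho_0\in(0,1/2]$ may be arbitrarily small.

\begin{assumption}[$\rho_0,\gamma_0$]\label{ass}
For each cylinder $C=(t-\rho^2,t)\times B_{\rho x_d}(x)$ with $X\in\Omega$ and $\rho\le\rho_0$, there are functions $\bar a_{ij}(s,y_d)$, obeying the bounds on $a_{ij}$ in \eqref{bounds}, such that
\[
\fint_C|a_{ij}(s,y)-\bar a_{ij}(s,y_d)|\,dy\,ds\le\gamma_0 .
\]
Either $\bar a_{dd}=\bar a_{dd}(s)$ for all cylinders, or $\bar a_{dd}=\bar a_{dd}(y_d)$ for all cylinders.
\end{assumption}

This assumption is in force in all the theorems, with a number $\gamma_0=\gamma_0(d,p,q,\nu,K_0)>0$ fixed in Section \ref{secres}. By the \emph{data} we mean $d,p,q,\theta,\nu,K,K_0,\rho_0$.

\begin{definition}
A function $\phi\in W^{1,2}_{d+1,\mathrm{loc}}(\Omega)$ is a \emph{barrier of order $\mu\in\bR$}, with constant $M\ge1$, if
\[
M^{-1}\le x_d^{\mu}\phi\le M,\qquad \sL\phi\ge M^{-1}\phi\quad\text{a.e. in }\Omega .
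\]
The set of orders of barriers is denoted by $I$.
\end{definition}

By Lemma \ref{lembar}, $I$ is either a bounded open interval, which we call $(\alpha,\beta)$, or empty. In the latter case, inequalities involving $\alpha$ and $\beta$ are regarded as false. A convenient sufficient condition is that, for some $\alpha_0<\beta_0$,
\begin{equation}\label{pointwise}
\fp(X,\alpha_0)\le0\quad\text{and}\quad\fp(X,\beta_0)\le0\quad\text{for a.e. }X.
\end{equation}
Indeed, $\fp(X,\mu)-a_{dd}(\mu-\alpha_0)(\mu-\beta_0)$ is affine in $\mu$, so \eqref{pointwise} gives
\begin{equation}\label{margin}
\sL x_d^{-\mu}\ge\nu(\mu-\alpha_0)(\beta_0-\mu)x_d^{-\mu},\qquad \alpha_0\le\mu\le\beta_0 .
\end{equation}
Hence $(\alpha_0,\beta_0)\subset I$.

\begin{definition}
The exponent $\theta$ is \emph{admissible} if there is $N$ with the following property. For all $T\in(-\infty,\infty]$, $\lambda\ge0$, measurable $c_0$ as in \eqref{bounds}, and $f\in\bL_{q,p,\theta,\omega}(T)$, equation \eqref{para} has a unique solution $u\in\frH^2_{q,p,\theta,\omega}(T)$, and
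\begin{equation}\label{est}
\|u_t\|+(1+\lambda)\|u\|+(1+\sqrt\lambda)\|x_dD_xu\|+\|x_d^2D_x^2u\|\le N\|f\|,
\end{equation}
all norms being taken in $\bL_{q,p,\theta,\omega}(T)$.
\end{definition}

With $A:=(a_{ij},b_i,c)$, the tangential oscillation at height $r$ is
\[
\osc(r):=\sup_{t,x'}\fint_{t-1}^t\fint_r^{2r}\fint_{B'_{r/2}(x')}\fint_{B'_{r/2}(x')}
|A(s,y',y_d)-A(s,z',y_d)|\,dy'dz'dy_d\,ds .
\]
For $d=1$ we set $\osc\equiv0$.

\begin{theorem}\label{thmA}
$(i)$ Suppose there is a barrier of order $\theta/p$ with constant $M$. Then there is $\gamma_1>0$, depending only on the data and $M$, such that $\theta$ is admissible whenever, for some $S\ge1$,
\begin{equation}\label{small}
\osc(r)\le\gamma_1\quad\text{for all }r\notin[S^{-1},S].
\end{equation}
The constant in \eqref{est} depends only on the data, $M$, and $S$.

$(ii)$ Suppose that $\osc(r)\to0$ as $r\to0$ and as $r\to\infty$. Then the following are equivalent:
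\begin{itemize}
\item[(a)] $\alpha p<\theta<\beta p$;
\item[(b)] $\theta$ is admissible;
\item[(c)] there is $N_0$ such that $\|u\|_{\bL_{q,p,\theta,\omega}(T)}\le N_0\|\sL u\|_{\bL_{q,p,\theta,\omega}(T)}$ for all $T\in\bR$ and $u\in C_c^\infty(\Omega)$.
\end{itemize}
\end{theorem}

In the next theorem nothing is assumed about $\osc$.

\begin{theorem}\label{thmB}
$(i)$ Every $\theta$ with $\alpha p<\theta<\beta p-d+1$ is admissible. The constant in \eqref{est} depends only on the data and on the constants of two barriers, of orders $\theta/p$ and $(\theta+d-1)/p$.

$(ii)$ If $d\ge2$ and \eqref{pointwise} holds, then every $\theta$ with $\alpha_0p<\theta\le\beta_0p-d+1$ is admissible. The constant depends only on the data, $\alpha_0$, and $\beta_0$.
\end{theorem}

Neither range can be enlarged.

\begin{theorem}\label{thmC}
Let $d\ge2$ and $\alpha_0<\beta_0$.

$(i)$ If $\theta\notin(\alpha_0p,\beta_0p-d+1]$, then $\theta$ is not admissible for some operator with constant $a_{ij},b_d,c$ whose polynomial $\fp$ has the roots $\alpha_0,\beta_0$.

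$(ii)$ If $\theta\notin(-p,1-d]$, then $\theta$ is not admissible for some operator with $b=c=0$.

$(iii)$ If $\theta=\beta_0p-d+1>\alpha_0p$, then $\theta$ is not admissible for some operator with $I=(\alpha_0,\beta_0)$.

In each case the coefficients are smooth functions of $x/|x|$, so Assumption \ref{ass} holds for every $\gamma_0$ once $\rho_0$ is small.
\end{theorem}

\begin{remark}
Under \cite[Assumption 2.3]{DR} and after division by $a_0$, one has $\osc(r)\le N\gamma_0$ for all $r$. Lebesgue's differentiation theorem also gives $|b_d-n_ba_{dd}|+|c-n_ca_{dd}|\le N\gamma_0$ a.e., where $n_b,n_c$ are the ratios prescribed there. So $x_d^{-\theta/p}$ is a barrier when $\gamma_0$ is small, and Theorem \ref{thmA}$(i)$ recovers \cite[Theorem 2.4$(ii)$]{DR}.

Theorem \ref{thmB}$(i)$, applied to $\sL+\lambda_0c_0$, recovers the large-$\lambda$ result \cite[Theorem 2.4$(i)$]{DR} with an explicit threshold. One may take any $\lambda_0\ge0$ such that
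\[
\lambda_0>\operatorname*{ess\,sup}_{X}\ c_0(X)^{-1}\max\Big\{\fp\Big(X,\frac\theta p\Big),\ \fp\Big(X,\frac{\theta+d-1}p\Big)\Big\}.
\]
\end{remark}

\begin{remark}
Theorem \ref{thmC} shows that, when the oscillation persists, $\alpha$ and $\beta$ do not determine the admissible set of an individual operator. We do not compute that set. Nor do we find the best range for prescribed $\nu$ and $K$: in the examples for $(i)$ and $(ii)$, $\nu\to0$ as $\theta\downarrow\beta_0p-d+1$.
\end{remark}

\subsection{Elliptic equations}

Here the coefficients and $c_0$ do not depend on $t$, and we take $q=p$ and $\omega=1$.

\begin{theorem}\label{thmE}
$(i)$ Let $\theta$ be admissible, for example by Theorem \ref{thmA} or \ref{thmB}. Then for all $\lambda\ge0$, $c_0$ as in \eqref{bounds}, and $f\in L_{p,\theta}$, equation \eqref{ell} has a unique solution $u\in H^2_{p,\theta}$, and
\begin{equation}\label{estell}
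(1+\lambda)\|u\|_{L_{p,\theta}}+(1+\sqrt\lambda)\|x_dD_xu\|_{L_{p,\theta}}+\|x_d^2D_x^2u\|_{L_{p,\theta}}\le N\|f\|_{L_{p,\theta}},
\end{equation}
with $N$ independent of $\lambda$, $c_0$, and $f$.

$(ii)$ If $\osc(r)\to0$ as $r\to0$ and as $r\to\infty$, then the conclusion of $(i)$ holds if and only if $\alpha p<\theta<\beta p$.
\end{theorem}

Part $(ii)$ concerns all $\lambda\ge0$ together. For $d=1$ and the single value $\lambda=0$, further exponents can occur; see \cite[Theorem 2.10$(iii)$]{DR}.

\section{Parabolic equations}\label{sec3}

Replacing $u$ by $x_d^{\theta/p}u$ keeps $a_{ij}$ and changes $b_i$ and $c$ to
\[
b_i+\tfrac\theta p(a_{id}+a_{di})\quad\text{and}\quad-\fp(X,\theta/p).
\]
It shifts $I$, $\alpha_0$, and $\beta_0$ by $-\theta/p$, and increases $K$ and $\osc$ by at most a constant factor. We may therefore assume that $\theta=0$. We write $E:=\bL_{q,p,0,\omega}(\infty)$.

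\subsection{Barriers}

Let $dV:=x_d^{-d}dx\,dt$, let $\|\cdot\|_r$ be the norm of $L_r(\Omega,dV)$, and set
\[
\Gamma_X(Y)=\Gamma(X,Y):=\cosh(t-s)\,\frac{|x'-y'|^2+x_d^2+y_d^2}{2x_dy_d},\qquad O:=(0,e_d).
\]
The fraction is the hyperbolic cosine of the hyperbolic distance from $x$ to $y$. Both $\Gamma$ and $dV$ are invariant under translations in $(t,x')$ and dilations in $x$. Moreover, $\Gamma\ge\Gamma(X,X)=1$ and
\begin{equation}\label{Gamma}
\begin{gathered}
\Gamma(X,Z)\le4\Gamma(X,Y)\Gamma(Y,Z),\qquad \int_\Omega\Gamma_X^{-d}\,dV=N(d)<\infty,\\
e^{|t-s|},\quad (y_d/x_d)^{\pm1},\quad |x'-y'|/x_d\ \le\ 2\Gamma(X,Y).
\end{gathered}
\end{equation}
For smooth $w>0$ put $[w]:=(|w_t|+x_d|D_xw|+x_d^2|D_x^2w|)/w$. Then $[\Gamma_X^k]\le N(d)(|k|+k^2)$.

We use the parabolic Aleksandrov maximum principle \cite[Theorem 7.1]{Li} in the following form.

\smallskip
\noindent(MP) \emph{If $c+\lambda\ge0$, $v\in W^{1,2}_{d+1,\mathrm{loc}}(\Omega)$, $(\sL+\lambda)v\ge0$, and $v\ge0$ outside a compact subset of $\Omega$, then $v\ge0$.}

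\begin{lemma}\label{lembar}
$(i)$ Let $\phi$ be a barrier of order $\mu$ with constant $M$, and let $\delta:=1/(4M)$. For every smooth $w>0$ there is $\phi_w\in W^{1,2}_{d+1,\mathrm{loc}}(\Omega)$ with
\[
M^{-1}w\le x_d^\mu\phi_w\le Mw,\qquad \sL\phi_w\ge\big(2\delta-N[w]-N[w]^2\big)\phi_w,
\]
where $N=N(d,\nu,K,\mu,M)$.

$(ii)$ If $\fp(X,\mu)\ge0$ a.e., then $\mu\notin I$.

$(iii)$ The set $I$ is open, convex, and bounded. If $\fp$ has constant roots $\alpha_0<\beta_0$, then $I=(\alpha_0,\beta_0)$.
\end{lemma}

\begin{proof}
The expression $e^{-v}\sL e^v$ is concave in $v$, since its only nonlinear term is $-x_d^2a_{ij}D_ivD_jv$. Thus for positive $\phi,\psi$ and $\varepsilon\in[0,1]$,
\begin{equation}\label{concave}
\frac{\sL(\phi^{1-\varepsilon}\psi^\varepsilon)}{\phi^{1-\varepsilon}\psi^\varepsilon}\ge(1-\varepsilon)\frac{\sL\phi}\phi+\varepsilon\frac{\sL\psi}\psi .
\end{equation}
For $(i)$, fix $\varepsilon>0$ with $(1-\varepsilon)/M-\varepsilon\sup|\fp(\cdot,\mu)|\ge2\delta$. Then take $\psi=x_d^{-\mu}w^{1/\varepsilon}$ and $\phi_w=\phi^{1-\varepsilon}\psi^\varepsilon$.

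For $(ii)$, suppose that $\mu\in I$. Take $w=\Gamma_O^\eta$ with $\eta>0$ so small that $\sL\phi_w\ge\delta\phi_w$, and let $\tau:=\sup(x_d^{-\mu}/\phi_w)\in(0,\infty)$. The function $v:=\frac{K\tau}{K+\delta}\phi_w-x_d^{-\mu}$ is positive outside a compact set, and $(\sL+K)v\ge K(\tau\phi_w-x_d^{-\mu})\ge0$. By (MP), $v\ge0$, which contradicts the definition of $\tau$.

In $(iii)$, openness follows from $(i)$ with $w=x_d^{\pm\eta}$, convexity from \eqref{concave}, and boundedness from $(ii)$. The last claim follows from $(ii)$ and \eqref{margin}.
\end{proof}

\subsection{The resolvent and its powers}\label{secres}

The next lemma is needed for general $\theta$. Its proof is the localization argument of \cite{Kr99} and \cite[Lemma 3.1]{DR}.

\begin{lemma}\label{lemlarge}
Let $\theta\in\bR$. If $\gamma_0=\gamma_0(d,p,q,\nu,K_0)$ is small enough, then there are $\Lambda\ge1$ and $N$, depending only on the data, such that for $\lambda\ge\Lambda$, $c_0=1$, and $T=\infty$, equation \eqref{para} is uniquely solvable in $\frH^2_{q,p,\theta,\omega}(\infty)$ and \eqref{est} holds.
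\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem 6.3]{DK18}. Let $\tilde a_{ij}$ be bounded and uniformly elliptic on $\bR^{d+1}$, and let them satisfy Assumption \ref{ass} for the ordinary cylinders $(t-\rho^2,t)\times B_\rho(x)$, $\rho\le R_0$. Let $[\omega]_{A_p}\le K_0$. If $\gamma_0$ is small in terms of $d,p,K_0$, and the ellipticity, then in $L_p(\bR^{d+1},\omega(t)\,dx\,dt)$,
\begin{equation}\label{DK}
\|v_t\|+\lambda\|v\|+\sqrt\lambda\|D_xv\|+\|D_x^2v\|\le N\|v_t-\tilde a_{ij}D_{ij}v+\lambda v\|
\end{equation}
for $v\in C_c^\infty(\bR^{d+1})$ and $\lambda\ge\lambda_0$. Here $N$ and $\lambda_0$ may also depend on $R_0$.

First let $q=p$, $u\in C_c^\infty(\Omega)$, and $f=(\sL+\lambda)u$. Fix a nonzero $\zeta\in C_c^\infty((1,4))$, and $\chi\in C_c^\infty((1/2,8))$ with $0\le\chi\le1$ and $\chi=1$ on $[1,4]$. For $r>0$ put
\[
v=\zeta(x_d)u(t,rx),\qquad \tilde a_{ij}=\chi(x_d)x_d^2a_{ij}(t,rx)+(1-\chi(x_d))\delta_{ij}.
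\]
Assumption \ref{ass} is dilation invariant. Freezing $\chi$ and $x_d^2$, we see that $\tilde a_{ij}$ satisfy the hypothesis above with $N(d)\gamma_0$ and some $R_0(d,\nu,\rho_0,\gamma_0)$. Integrate the $p$-th power of \eqref{DK} against $r^{\theta+d-2}dr$. This bounds the left side of \eqref{est} by
\[
N\|f\|+N\sqrt\lambda\|u\|+N\|x_dD_xu\|,
\]
and the last two terms are absorbed for large $\lambda$.

By extrapolation \cite[Theorem 2.5]{DK18}, an inequality that holds in $L_p(\omega')$ for all $\omega'$ with $[\omega']_{A_p}\le K_1(p,q,K_0)$ also holds in $L_q(\omega)$. This and density give the a priori estimate for all $q$. Existence follows by the method of continuity from the operator $\partial_t-x_d^2\Delta+\lambda$, which is invertible for large $\lambda$ by \cite[Theorem 2.4$(i)$]{DR}.
\end{proof}

By the self-improvement of $A_q$ weights, we can fix $r_0=r_0(p,q,K_0)\in(1,\min\{p,q,2\})$ with $[\omega]_{A_{q/r_0}}\le N$. Define
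\[
f^*(X):=\|\Gamma_X^{-d}f\|_{r_0}.
\]
Call a continuous function $g\ge0$ \emph{tempered} if $g(X)\le(4\Gamma(X,Y))^dg(Y)$ for all $X,Y$. Let $\cM$ be the Hardy--Littlewood maximal operator in $t$.

\begin{lemma}\label{lemstar}
If $f\in E$, then $f^*$ is tempered and $\|f^*\|_E\le N\|f\|_E$. The same holds with $L_\infty(\Omega)$ in place of $E$.
\end{lemma}

\begin{proof}
By invariance, with $Z=(\tau,z)$,
\[
f^*(X)^{r_0}=\int_\Omega\Gamma_O(Z)^{-dr_0}|f(t+\tau,x'+x_dz',x_dz_d)|^{r_0}\,dV(Z).
\]
For fixed $z$, the map $x\mapsto(x'+x_dz',x_dz_d)$ preserves $x_d^{-1}dx$. Minkowski's inequality in $L_{p/r_0,0}$ therefore gives
\[
\|f^*(t)\|_{L_{p,0}}^{r_0}\le N\cM\big(\|f(\cdot)\|_{L_{p,0}}^{r_0}\big)(t),
\]
and $\cM$ is bounded on $L_{q/r_0}(\omega)$. The bound in $L_\infty$ is immediate. Since $f^*$ is finite somewhere, \eqref{Gamma} shows that it is finite, continuous, and tempered.
\end{proof}

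The parabolic Sobolev inequality, applied on Whitney cylinders and summed, gives
\begin{equation}\label{sob}
\|v\|_{\tilde r}\le N\|\cD v\|_r\quad\text{if }0\le1/r-1/\tilde r<2/(d+2).
\end{equation}
Choose $r_0<r_1<\dots<r_{m-1}=d+1<r_m=\infty$ so that \eqref{sob} applies to consecutive exponents. We now fix $\gamma_0$ so small that Lemma \ref{lemlarge} holds for $(p,q,\omega)$, and also for $(r,r,1)$ with $r\in\{r_0,\dots,r_{m-1},2d+2\}$.

Let $\cX_{r,k}:=\{f:\|\Gamma_O^{-k}f\|_r<\infty\}$. For $0\le k\le5d$, the operator $\Gamma_X^{-k}\sL\Gamma_X^k$ has the same $a_{ij}$ as $\sL$ and uniformly bounded lower-order coefficients. Apply Lemma \ref{lemlarge} to it with $\theta=1-d$. After increasing $\Lambda$, we find that for the listed $r$, $\lambda\ge\Lambda$, and $f\in\cX_{r,k}$, the equation $(\sL+\lambda)u=f$ has a unique solution with $\cD u\in\cX_{r,k}$, and
\begin{equation}\label{weighted}
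\|\Gamma_X^{-k}\cD u\|_r\le N\|\Gamma_X^{-k}f\|_r\quad\text{for all }X\in\Omega.
\end{equation}
We also take $\Lambda$ so large that $|\sL\Gamma_X^k|\le\frac\Lambda2\Gamma_X^k$ for $0\le k\le5d$.

Let $\cR_\lambda$ be the solution operator on $\cX:=\cX_{r_0,5d}$. This space contains $E$ by Lemma \ref{lemstar}, and it contains $\cX_{r,k}$ for $r\ge r_0$ and $k\le4d$ by H\"older's inequality. By uniqueness, $\cR_\lambda$ agrees with the solution operators on these subspaces. Set
\[
P:=\Lambda\cR_\Lambda .
\]

\begin{lemma}\label{lemP}
$(i)$ For $\lambda\ge\Lambda$, $\cR_\lambda$ preserves positivity. If $u\in\frH^2_{q,p,0,\omega}(T)$, $f\in E$, and $(\sL+\lambda)u=f$ in $\Omega_T$, then $u=\cR_\lambda f$ in $\Omega_T$.

$(ii)$ $P\Gamma_X^k\le2\Gamma_X^k$ for $0\le k\le3d$.

$(iii)$ $|P^mf|\le Nf^*$ for $f\in\cX_{r_0,d}$.

$(iv)$ For $n\ge1$ and $X\in\Omega$ there is a function $\pi_n(X,\cdot)\ge0$ such that
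\[
P^nf(X)=\int\pi_n(X,Y)f(Y)\,dV(Y),\qquad f\in\cX_{d+1,4d}.
\]
If $0<\Phi\in W^{1,2}_{d+1,\mathrm{loc}}(\Omega)$ and $\sL\Phi\ge\delta\Phi$ with $\delta\ge0$, then
\[
\int\pi_n(X,Y)\Phi(Y)\,dV(Y)\le\Big(\frac\Lambda{\Lambda+\delta}\Big)^n\Phi(X).
\]
\end{lemma}

\begin{proof}
For $f\in\cX_{d+1,4d}$, \eqref{sob} and \eqref{weighted} show that $\cR_\lambda f$ is continuous and bounded by a multiple of $\Gamma_O^{4d}$. Applying (MP) to $\Phi+\varepsilon\Gamma_O^{5d}-\cR_\lambda f$ and letting $\varepsilon\to0$, we get
\begin{equation}\label{comp}
0\le\Phi\in W^{1,2}_{d+1,\mathrm{loc}},\quad f\le(\sL+\lambda)\Phi\quad\Longrightarrow\quad\cR_\lambda f\le\Phi .
\end{equation}
The choice $\Phi=0$ gives positivity, which extends to $\cX$ by density. The choice $\Phi=2\Gamma_X^k$ gives $(ii)$.

If $|f|\le1$ and $f=0$ in $\Omega_T$, then \eqref{comp} gives $|\cR_\lambda f|\le e^{j(t-T)}$ for all $j\ge1$. Thus $\cR_\lambda f=0$ in $\Omega_T$, and by density the same is true for all $f\in\cX$ vanishing in $\Omega_T$. The even reflection $\tilde u$ of $u$ across $t=T$ satisfies $\cD\tilde u\in\cX$. Hence $\tilde u-\cR_\lambda f=\cR_\lambda((\sL+\lambda)\tilde u-f)$ vanishes in $\Omega_T$, which completes $(i)$.

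For $(iii)$, iterate the inequality $\|\Gamma_X^{-d}Pf\|_{r_{j+1}}\le N\|\Gamma_X^{-d}f\|_{r_j}$.

The kernel in $(iv)$ exists because $f\mapsto P^nf(X)$ is a bounded positive functional on $\cX_{d+1,4d}$. If $f$ is bounded and $0\le f\le\Phi$, then $Pf$ is bounded by $(ii)$, and $Pf\le\frac\Lambda{\Lambda+\delta}\Phi$ by \eqref{comp}. Iterate this and let $f\uparrow\Phi$.
\end{proof}

We say that $P$ is \emph{stable} on a space if its operator norms there satisfy $\|P^n\|\le M_1\sigma^n$ for all $n$, with some $M_1\ge1$ and $\sigma\in[1/2,1)$.

\begin{lemma}\label{lemstable}
$(i)$ If $P$ is stable on $E$, then $\theta=0$ is admissible, with $N$ depending only on the data, $M_1$, and $\sigma$.

$(ii)$ Condition {\rm(c)} of Theorem \ref{thmA} implies that $P$ is stable on $E$.
\end{lemma}

\begin{proof}
We use a standard fact: if $B$ and $(1-B)^{-1}$ are bounded positive operators on $E$, then $\|B^n\|\to0$ exponentially. Indeed, $\sum_{j=0}^nB^j\le(1-B)^{-1}$, and squaring gives $(n+1)B^n\le(1-B)^{-2}$.

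$(i)$ For $0\le\lambda<\Lambda$, the series $\cR_\lambda:=\cR_\Lambda\sum_n(1-\lambda/\Lambda)^nP^n$ inverts $\sL+\lambda$. So for every $\lambda\ge0$, $\cR_\lambda$ is positive on $E$ with norm at most $N/(1+\lambda)$.

Given $\lambda$, $c_0$, and $T$, put $\lambda_1=\lambda/K$, $\lambda_2=\lambda K+\Lambda$, and
\[
B:=(\lambda_2-\lambda_1)\cR_{\lambda_2},\qquad B_1v:=\cR_{\lambda_2}\big(1_{t<T}(\lambda_2-\lambda c_0)v\big).
\]
Then $|B_1v|\le B|v|$, and $(1-B)^{-1}=1+(\lambda_2-\lambda_1)\cR_{\lambda_1}$ is positive. Hence $\sum\|B_1^n\|\le\sum\|B^n\|<\infty$.

Extend $f$ by zero. By Lemma \ref{lemP}$(i)$, the solutions of \eqref{para} in $\frH^2_{q,p,0,\omega}(T)$ are exactly the restrictions of the solutions $v\in E$ of $v=B_1v+\cR_{\lambda_2}f$. There is exactly one such $v$, and
\[
|v|\le\sum_nB^n\cR_{\lambda_2}|f|=\cR_{\lambda_1}|f| .
\]
It follows that $\|(\sL+\lambda_2)v\|_E\le\lambda_2\|v\|_E+\|f\|_E\le N\|f\|_E$. Lemma \ref{lemlarge} now gives \eqref{est}.

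$(ii)$ For $\lambda>0$, integrate the $q$-th power of (c) against $e^{-q\lambda T}dT$ and put $v=e^{-\lambda t}u$. This gives $\|v\|_E\le N_0\|(\sL+\lambda)v\|_E$, which extends to $\lambda=0$ and to all $v\in\frH^2_{q,p,0,\omega}(\infty)$. Starting from $\Lambda$, we lower $\lambda$ in steps $\varepsilon\le1/(2N_0)$ by means of $\cR_{\lambda-\varepsilon}=\sum_j\varepsilon^j\cR_\lambda^{j+1}$. After finitely many steps we find that $\cR_0$ exists and is positive. So $(1-P)^{-1}=1+\Lambda\cR_0$ is positive, and $P$ is stable.
\end{proof}

\subsection{Small tangential oscillation}

For $h\in\bR^{d-1}$ let $\tau_hf(t,x):=f(t,x'+h,x_d)$. We first show that $P^n$ almost commutes with $\tau_h$ where the oscillation is small.

\begin{lemma}\label{lemcomm}
For each $n\ge1$ there are $R\ge1$ and $\gamma_1>0$, depending only on $n$ and the data, with the following property. If $\osc(r)\le\gamma_1$ for $x_d/R\le r\le Rx_d$, if $|h|\le\sqrt d\,4^{n+1}x_d$, and if $g$ is tempered, then
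\[
|\tau_hP^ng(X)-P^n\tau_hg(X)|\le2^{-n}\tau_hg(X).
\]
\end{lemma}

\begin{proof}
The operators $\sL_h:=\tau_h\sL\tau_{-h}$ and $P_h:=\tau_hP\tau_{-h}$ obey the same estimates as $\sL$ and $P$, and $P_h-P=\Lambda^{-1}P_h(\sL-\sL_h)P$. Put
\[
\varepsilon:=\|\Gamma_X^{-d}(A-\tau_hA)\|_{2d+2}.
\]
If $|f|\le\Gamma_X^d$, then $\|\Gamma_X^{-2d}\cD Pf\|_{2d+2}\le N$ by \eqref{weighted}. H\"older's inequality gives $\|\Gamma_X^{-3d}(\sL-\sL_h)Pf\|_{d+1}\le N\varepsilon$. Hence $|(P_h-P)f|\le N\varepsilon\Gamma_X^{3d}$ by \eqref{weighted} and \eqref{sob}.

Now use $P_h^n-P^n=\sum_{j<n}P_h^j(P_h-P)P^{n-1-j}$, Lemma \ref{lemP}$(ii)$, and the bound $\tau_hg\le4^d\tau_hg(X)\Gamma_X^d$. We obtain
\[
|\tau_hP^ng(X)-P^n\tau_hg(X)|=|(P_h^n-P^n)\tau_hg(X)|\le Nn2^n\varepsilon\,\tau_hg(X).
\]

It remains to make $\varepsilon$ small. Cover $\{\Gamma_X\le R/4\}$ by $N(R)$ boxes $(s-1,s)\times B'_{r/4}(z')\times(r,2r)$ with $x_d/R\le r\le Rx_d$. Splitting $h$ into steps of length at most $r/4$, we see that the mean of $|A-\tau_hA|$ over such a box is at most $N(1+|h|/r)\osc(r)$. On the complement we use \eqref{Gamma} and the boundedness of $A$. Altogether,
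\[
\varepsilon^{2d+2}\le N(n,R)\gamma_1+N/R .
\]
Choose first $R$ and then $\gamma_1$.
\end{proof}

The next lemma gives both directions of Theorem \ref{thmA}.

\begin{lemma}\label{lemtransfer}
Let $(E_1,p_1)$ and $(E_2,p_2)$ be the pairs $(E,p)$ and $(L_\infty(\Omega),\infty)$, in either order. Suppose that $P$ is stable on $E_1$ with constants $M_1,\sigma$. There is $\gamma_1>0$, depending only on the data, $M_1$, and $\sigma$, such that \eqref{small} implies that $P$ is stable on $E_2$. The new stability constants depend also on $S$.
\end{lemma}

\begin{proof}
Let $n>m$, to be chosen at the end, and take $R$ and $\gamma_1$ from Lemma \ref{lemcomm}. The constants $N$ in this proof do not depend on $n$, $R$, or $S$. When $d=1$, $\bR^{d-1}$ and all its cubes are understood to be a single point.

Let $g$ be tempered, and fix $(t,x_d)$. Let $\ell$ be the power of $2$ with $2\cdot4^nx_d\le\ell<4^{n+1}x_d$. Let $Q\subset\bR^{d-1}$ be a dyadic cube of side $\ell$, and let $Q^*$ be the union of $Q$ and its neighbours. Put
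\[
J:=\{(s,y_d):|s-t|\le3n,\ |\log(y_d/x_d)|\le3n\},\qquad \cN_X:=\{\Gamma_X\le4^n\}.
\]
By \eqref{Gamma}, $Y\in\cN_X$ implies $(s,y_d)\in J$ and $|y'-x'|\le\ell$. Outside $\cN_X$ we have $g\le4^{d-n}g(X)\Gamma_X^{d+1}$. So Lemma \ref{lemP}$(ii)$ gives
\begin{equation}\label{tail}
P^ng(X)\le\int_{\cN_X}\pi_n(X,Y)g(Y)\,dV(Y)+4^d2^{-n}g(X).
\end{equation}

\emph{Step 1: a local form of the hypothesis.} Let $H(s,y_d):=(\fint_{Q^*}g(s,y',y_d)^{p_1}dy')^{1/p_1}$, with the usual meaning if $p_1=\infty$. We claim that there is a tempered $G$ such that
\begin{equation}\label{step1}
P^ng(t,\cdot,x_d)\le G(t,\cdot,x_d)\ \text{ on }Q,\qquad
\Big(\fint_QG(t,x',x_d)^{p_1}dx'\Big)^{1/p_1}\le Nn^2\sigma^n\sup_JH .
\end{equation}
Let $f$ equal $g$ on $\{y'\in Q^*,\,(s,y_d)\in J\}$ and vanish elsewhere, and let $F:=(P^{n-m}f)^*$. By \eqref{tail} and Lemma \ref{lemP}$(iii)$, the function $G:=NF+4^d2^{-n}g$ has the first property. By Lemma \ref{lemstar}, $\|F\|_{E_1}\le N\sigma^n\|f\|_{E_1}$. Since $\sigma\ge1/2$, this settles the case $p_1=\infty$. If $E_1=E$, we use that $F$ is tempered to get
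\begin{align*}
\omega((t-1,t+1))^{1/q}\|F(t,\cdot,x_d)\|_{L_p(\bR^{d-1})}&\le N\|F\|_E\le N\sigma^n\|f\|_E\\
&\le N\sigma^n\omega((t-3n,t+3n))^{1/q}(n|Q|)^{1/p}\sup_JH .
\end{align*}
The $A_q$ condition gives $\omega((t-3n,t+3n))\le K_0(3n)^q\omega((t-1,t+1))$, and \eqref{step1} follows.

\emph{Step 2: an equivalent norm.} Choose powers of $2$ with $\ell_-\le e^{-3n}(RS)^{-1}$ and $\ell_+\ge4^{n+1}RS$. For a function $v$ on $\bR^{d-1}$, let $\bA^r_lv$ equal $(\fint_{Q'}|v|^r)^{1/r}$ on each dyadic cube $Q'$ of side $l$. Define
\[
\|v\|_\circ:=\big\|\bA^{p_1}_{\ell_+}\bA^{p_2}_{\ell_-}v\big\|_{L_{p_2}(\bR^{d-1})},\qquad
\langle v\rangle_Q:=\|v1_Q\|_\circ/\|1_Q\|_\circ .
\]
This norm uses the exponent $p_1$ at the scales where the oscillation may be large. It is equivalent to the $L_{p_2}$ norm, with constants depending on $\ell_+/\ell_-$.

The value $\langle v\rangle_Q$ equals the value on $Q$ of
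\[
\bA_\ell^{p_2}v\ \ (\ell\le\ell_-),\qquad
\bA_\ell^{p_1}\bA^{p_2}_{\ell_-}v\ \ (\ell_-\le\ell\le\ell_+),\qquad
\bA_\ell^{p_2}\bA^{p_1}_{\ell_+}\bA^{p_2}_{\ell_-}v\ \ (\ell\ge\ell_+).
\]
Also, $\bA^r_l\tau_hv\le\sum_j\tau_{h_j}\bA^r_lv$, where the $h_j$ are the $2^{d-1}$ vertices of the dyadic cube of side $l$ containing $h$. These two observations give
\begin{equation}\label{norm}
\Big\|\sum_Q\langle v\rangle_Q1_Q\Big\|_\circ=\|v\|_\circ,\qquad \|\tau_hv\|_\circ\le4^{d-1}\|v\|_\circ,
\end{equation}
where the sum runs over the dyadic cubes of side $\ell$.

\emph{Step 3: the estimate on one cube.} Let $H_Q(s,y_d):=\sum_{Q'}\langle g(s,\cdot,y_d)\rangle_{Q'}$, summed over the dyadic cubes $Q'\subset Q^*$ of side $\ell$. We claim that
\begin{equation}\label{step3}
\langle P^ng(t,\cdot,x_d)\rangle_Q\le Nn^2\sigma^n\sup_JH_Q .
\end{equation}

Suppose first that $(RS)^{-1}\le x_d\le RS$. Then $\ell_-\le\ell\le\ell_+$, and $\ell_-\le y_d$ on $J$. At these heights a tempered function varies by at most a factor $N(d)$ on each cube of side $\ell_-$. So for $G$ and $g$, the quantity $\langle\cdot\rangle_{Q'}$ is comparable to the $L_{p_1}$ mean over $Q'$, and \eqref{step3} follows from \eqref{step1}.

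For all other $x_d$, \eqref{small} allows us to use Lemma \ref{lemcomm}. By \eqref{step1} with $g=1$, there is $x'\in Q$ with $P^n1(X)\le Nn^2\sigma^n$. For $z'\in Q$, apply Lemma \ref{lemcomm} with $h=z'-x'$, and then \eqref{tail} with $\tau_hg$ in place of $g$:
\[
P^ng(t,z',x_d)\le\int_{\cN_X}\pi_n(X,Y)\,g(s,z'+y'-x',y_d)\,dV(Y)+N2^{-n}g(t,z',x_d).
\]
Since $|y'-x'|\le\ell$, \eqref{norm} gives $\langle g(s,\cdot+y'-x',y_d)\rangle_Q\le NH_Q(s,y_d)$. By Minkowski's inequality, the left side of \eqref{step3} is at most $N(P^n1(X)+2^{-n})\sup_JH_Q$. This proves \eqref{step3}.

\emph{Step 4: summation.} As $g$ is tempered, $\sup_JH_Q\le N\int_JH_Q\,y_d^{-1}dy_d\,ds$. From \eqref{step3} and \eqref{norm} we deduce
\[
\|P^ng(t,\cdot,x_d)\|_\circ\le Nn^2\sigma^n\int_J\|g(s,\cdot,y_d)\|_\circ\,\frac{dy_d}{y_d}\,ds .
\]
Let $\|\cdot\|_{E_2}'$ be the norm obtained from that of $E_2$ by replacing the $L_{p_2}$ norm in $x'$ with $\|\cdot\|_\circ$. Young's inequality in $\log x_d$ and the maximal theorem in $t$ give
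\[
\|P^ng\|'_{E_2}\le Nn^4\sigma^n\|g\|'_{E_2}.
\]
The proof of Lemma \ref{lemstar} also yields $\|f^*\|'_{E_2}\le N\|f\|'_{E_2}$. Indeed, translations are uniformly bounded by \eqref{norm}, and Minkowski's inequality applies because $p_1/r_0$ and $p_2/r_0$ are at least $1$. Since $|P^{n+m}f|\le NP^nf^*$, we conclude that
\[
\|P^{n+m}f\|'_{E_2}\le Nn^4\sigma^n\|f\|'_{E_2},\qquad f\in E_2 .
\]
Fix $n$ with $Nn^4\sigma^n\le1/2$. This determines $R$ and $\gamma_1$ independently of $S$. The two norms on $E_2$ are equivalent and $P$ is bounded on $E_2$, so $P$ is stable there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
$(i)$ Lemma \ref{lemP}$(iv)$, applied to the barrier of order $0$, gives $P^n1\le M^2(\Lambda/(\Lambda+M^{-1}))^n$. Thus $P$ is stable on $L_\infty$. Lemmas \ref{lemtransfer} and \ref{lemstable}$(i)$ finish the proof.

$(ii)$ Part $(i)$ shows that (a) implies (b), and (b) clearly implies (c). Assume (c). By Lemmas \ref{lemstable}$(ii)$ and \ref{lemtransfer}, $P$ is stable on $L_\infty$, so $P^n1\le1/2$ for some $n$. The function $\phi:=\sum_{j=1}^nP^j1$ is bounded, nonnegative, and in $W^{1,2}_{d+1,\mathrm{loc}}$. Since $\sL P=\Lambda(1-P)$,
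\[
\sL\phi=\Lambda(1-P^n1)\ge\Lambda/2 .
\]
Hence $\phi+\Lambda/(4K)$ is a barrier of order $0$, which is (a).
\end{proof}

\subsection{Arbitrary oscillation}

Without approximate translation invariance we need barriers that also depend on $x'$. For $\mu_1<\mu_2$ set
\[
\varrho=\varrho(x,y):=\big(|x'-y'|^2+(x_d+y_d)^2\big)^{1/2},\qquad
\cK_{\mu_1,\mu_2}(x,y):=x_d^{-\mu_1}y_d^{\mu_2}\varrho^{\mu_1-\mu_2}.
\]
Scaling to $y=e_d$ and integrating first in $x'$, we find
\begin{equation}\label{kerint}
\int_{\bR^d_+}\cK_{\mu_1,\mu_2}(x,y)^p\,\frac{dx}{x_d}=Ny_d^{d-1}<\infty\quad\text{if }\mu_1<0\text{ and }\mu_2>\frac{d-1}p .
\end{equation}
This is the source of the loss $d-1$.

\begin{lemma}\label{lemgrow}
Suppose there are barriers of orders $\mu_1<\mu_2$ with constant $M$. Then there are $\kappa>0$, $\sigma\in(0,1)$, and $N$, depending only on the data, $\mu_1$, $\mu_2$, and $M$, such that the function $\Phi_X(Y):=\cosh^\kappa(t-s)/\cK_{\mu_1,\mu_2}(x,y)$ satisfies
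\[
\int\pi_n(X,Y)\Phi_X(Y)\,dV(Y)\le N\sigma^n .
\]
\end{lemma}

\begin{proof}
Fix $X$ and work in the variable $Y$. Let $w_1=\cosh^\kappa(t-s)$ and $w_2=w_1\varrho^{\mu_2-\mu_1}$. Then $[w_1]\le\kappa$ and $[w_2]\le\kappa+Ny_d/\varrho$. For small $\kappa$, Lemma \ref{lembar}$(i)$ provides $\phi_j\approx y_d^{-\mu_j}w_j$ with
\[
(\sL-\delta)\phi_1\ge\tfrac\delta2\phi_1,\qquad (\sL-\delta)\phi_2\ge\big(\tfrac\delta2-Ny_d/\varrho\big)\phi_2 .
\]
Note that $\phi_1\approx(y_d/\varrho)^{\mu_2-\mu_1}\phi_2$ and $y_d\le\varrho$. Where the last bracket is negative, $y_d/\varrho$ is bounded below, and so $\phi_2\le N\phi_1$. Therefore $\phi:=B\phi_1+\phi_2$ satisfies $\sL\phi\ge\delta\phi$ for a large constant $B$. Since $x_d^{\mu_1}\phi\approx\Phi_X$ and $\Phi_X(X)=2^{\mu_2-\mu_1}$, the claim follows from Lemma \ref{lemP}$(iv)$.
\end{proof}

For the endpoint we use the ellipticity in $x'$. It makes the effect of a point source decay slightly faster than the rate $\beta_0$.

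\begin{lemma}\label{lemdecay}
Let $d\ge2$, assume \eqref{pointwise}, and let $\mu_1\in(\alpha_0,\beta_0)$. There are $\varepsilon>0$ and $N$, depending only on $d,\nu,K,\alpha_0,\beta_0,\mu_1$, such that for all $n$, $X$, and $y$, with $Z=(\tau,z)$,
\[
\int\pi_n(X,Z)\,\cK_{\mu_1,\beta_0+\varepsilon}(z,y)\,dV(Z)\le N\cK_{\mu_1,\beta_0+\varepsilon}(x,y).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lemP}$(iv)$, it suffices to find $\Psi\approx\cK_{\mu_1,\beta_0+\varepsilon}(\cdot,y)$ with $\sL\Psi\ge0$. After a translation and a dilation, $y=e_d$. Put
\[
v:=(x_d/\varrho)^{\beta_0-\mu_1}\in(0,1),\qquad \psi_2:=x_d^{-\beta_0},\qquad\psi_1:=v\psi_2=x_d^{-\mu_1}\varrho^{\mu_1-\beta_0}.
\]
By \eqref{margin}, $\sL\psi_2\ge0$ and $\sL\psi_1\ge(2\delta_1-Nx_d/\varrho)\psi_1$ for some $\delta_1>0$. Choose $v_0\in(0,1)$ so that $\sL\psi_1\ge\delta_1\psi_1$ where $v\le v_0$.

Let $F$ be smooth, concave, and nondecreasing, with $F(v)=v$ on $[0,v_0/2]$ and $F$ constant on $[v_0,1]$. Then $\Psi_0:=\psi_2F(v)\approx\psi_1$, and
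\[
\sL\Psi_0=F'\sL\psi_1+(F-vF')\sL\psi_2-\psi_2F''x_d^2a_{ij}D_ivD_jv\ge0 .
\]
Write $\xi=x'/x_d$, and fix $R_1$ such that $v\le v_0/2$ for $|\xi|\ge R_1$. In that region $\sL\Psi_0\ge\delta_1\Psi_0$.

We now gain strictness in the cone $|\xi|\le R_1$. Since $x_d|D_x\Psi_0|\le N\Psi_0$, for any $h=h(x)$ we have
\[
\sL(\Psi_0h)=h\sL\Psi_0+\Psi_0\widetilde\sL h,\qquad
\widetilde\sL h=-x_d^2a_{ij}D_{ij}h+x_d\tilde b_iD_ih,\quad|\tilde b|\le N .
\]
Take $h=\zeta(\xi)e^{B\xi_1}$, where $0\le\zeta\in C_c^\infty(\bR^{d-1})$ equals $1$ for $|\xi|\le R_1$. We have $x_d|D_x\xi_1|\ge1$. So for a large fixed $B$,
\[
-\widetilde\sL h\ge(\nu B^2-NB)h\ge e^{-BR_1}\quad\text{for }|\xi|\le R_1,
\]
while $h+|\widetilde\sL h|\le N$ everywhere. Let $\Psi_1:=\Psi_0(1-\eta h)$, with $\eta>0$ so small that $\eta h\le1/2$. Then $\sL\Psi_1\ge\eta e^{-BR_1}\Psi_0$ in the cone, and $\sL\Psi_1\ge(\delta_1/2-N\eta)\Psi_0$ outside it. Decreasing $\eta$, we get $\sL\Psi_1\ge\delta_2\Psi_1$ everywhere, with $\delta_2>0$.

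Finally, $x_d|D_x\Psi_1|\le N\Psi_1$. Hence $\Psi:=\varrho^{-\varepsilon}\Psi_1$ satisfies $\sL\Psi\ge(\delta_2-N\varepsilon)\Psi\ge0$ for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
In both cases we shall find $\mu_1<0$ and $\mu_3>(d-1)/p$ such that, for all tempered $g$,
\begin{equation}\label{pointest}
(P^ng(X))^p\le N\sigma^{n(p-1)}\int\frac{\cK_{\mu_1,\mu_3}(x,y)^p}{\cosh^{\kappa(p-1)}(t-s)}\,g(Y)^p\,dV(Y).
\end{equation}

$(i)$ By Lemma \ref{lembar}$(i)$ there are barriers of orders $\mu_1<0$ and $\mu_2>(d-1)/p$, with controlled constants. Take $\Phi_X$ from Lemma \ref{lemgrow}. The function $g/\Phi_X$ varies by a bounded factor on each set $\{\Gamma_Y\le2\}$, and all these sets have the same measure. Hence
\[
P^ng(X)\le N\sigma^n\sup(g/\Phi_X)\le N\sigma^n\|g/\Phi_X\|_p .
\]
This implies \eqref{pointest} with $\mu_3=\mu_2$.

$(ii)$ By $(i)$ and \eqref{margin}, only the endpoint $\alpha_0<0$, $\beta_0=(d-1)/p$ remains. Let $\mu_1=\alpha_0/2$ and take $\varepsilon$ from Lemma \ref{lemdecay}. Choose $\mu_2\in(0,\beta_0)$ so close to $\beta_0$ that
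\[
\mu_3:=\frac{(p-1)\mu_2+\beta_0+\varepsilon}p>\beta_0 .
\]
Take $\Phi_X$ from Lemma \ref{lemgrow} for the orders $\mu_1,\mu_2$, and put $H:=g^p\Phi_X^{1-p}$. By H\"older's inequality,
\[
(P^ng(X))^p\le N\sigma^{n(p-1)}\int\pi_n(X,Z)H(Z)\,dV(Z).
\]
We also have $H(Z)\le N\int H(Y)\cK_{\mu_1,\beta_0+\varepsilon}(z,y)\,dV(Y)$, as one sees by integrating only over $\{\Gamma_Z\le2\}$. Tonelli's theorem and Lemma \ref{lemdecay} now give \eqref{pointest}, because $\cK_{\mu_1,\mu_2}^{p-1}\cK_{\mu_1,\beta_0+\varepsilon}=\cK_{\mu_1,\mu_3}^p$.

To conclude, let $G(s):=\|g(s)\|_{L_{p,0}}$. Since $g$ is tempered,
\[
G(s)\le N\int_{s-1}^{s+1}G\le N(1+|t-s|)\,\cM G(t).
\]
Integrating \eqref{pointest} against $x_d^{-1}dx$ and using \eqref{kerint}, we obtain
\[
\|P^ng(t)\|_{L_{p,0}}^p\le N\sigma^{n(p-1)}\int_\bR\frac{G(s)^p\,ds}{\cosh^{\kappa(p-1)}(t-s)}\le N\sigma^{n(p-1)}(\cM G(t))^p .
\]
Take $g=f^*$ with $f\in E$. The maximal theorem and Lemmas \ref{lemstar} and \ref{lemP}$(iii)$ give $\|P^{n+m}f\|_E\le N\sigma^{n(p-1)/p}\|f\|_E$. Thus $P$ is stable on $E$, and Lemma \ref{lemstable}$(i)$ applies.
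\end{proof}

\section{Elliptic equations}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thmE}]
$(i)$ As in \cite{DR}, apply \eqref{est} to $\eta(t/n)u(x)$ with a nonzero $\eta\in C_c^\infty(\bR)$, and let $n\to\infty$. This gives the a priori estimate \eqref{estell}. By the method of continuity, it remains to solve \eqref{ell} for $c_0=1$ and one large $\lambda$.

Lemma \ref{lemlarge}, applied to $\sL+\tanh t$, shows that $(\sL+\lambda)u=f(x)$ has exactly one solution with $u/\cosh t\in\frH^2_{p,p,\theta,1}(\infty)$. The equation and this class are invariant under time translations. So $u$ does not depend on $t$, and it belongs to $H^2_{p,\theta}$.

$(ii)$ Sufficiency follows from $(i)$ and Theorem \ref{thmA}. For necessity, reduce to $\theta=0$ and regard $L_{p,0}$ as a space of time-independent functions. The proof of Lemma \ref{lemstar} gives $\|f^*\|_{L_{p,0}}\le N\|f\|_{L_{p,0}}$. In particular $L_{p,0}\subset\cX$, and $P=\Lambda(\sL_e+\Lambda)^{-1}$ on $L_{p,0}$. By \eqref{estell} and the proof of Lemma \ref{lemstable}$(ii)$, $P$ is stable on $L_{p,0}$.

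In Lemma \ref{lemtransfer}, stability on $E_1$ was used only to prove \eqref{step1}. Replace the function $f$ of that step by $\bar f(y):=\sup_sf(s,y)$. Since $\bar f\le N\int f(s,\cdot)\,ds$, we have $\|\bar f\|_{L_{p,0}}\le Nn^2|Q|^{1/p}\sup_JH$. Hence \eqref{step1} holds with $p_1=p$, and $P$ is stable on $L_\infty$. The proof of Theorem \ref{thmA}$(ii)$ then produces a barrier of order $0$.
\end{proof}

\section{Optimality of the weights}\label{sec5}

In this section $\theta$ is again arbitrary. The obstruction is a homogeneous solution that is singular at one boundary point.

\begin{lemma}\label{lemfail}
Let $\theta>\alpha_0p$, $s:=(\theta+d-1)/p-\alpha_0$, and $U:=x_d^{-\alpha_0}|x|^{-s}$. If $\sL_eU=0$, then \eqref{est} and \eqref{estell} fail for $\lambda=0$.
\end{lemma}

\begin{proof}
In polar coordinates $x=re$,
\[
U^px_d^{\theta-1}dx=(x_d/|x|)^{\theta-\alpha_0p-1}\,de\,\frac{dr}r,
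\]
and the angular factor is integrable. Fix a nonzero $\eta\in C_c^\infty(\bR)$ and put
\[
u_n:=U(x)\,\eta(n^{-1}\log|x|)\,\eta(t/n)\in\frH^2_{q,p,\theta,\omega}(\infty).
\]
Since $x_d|D_xU|\le NU$, we have $|\sL u_n|\le Nn^{-1}U$ on the support of $u_n$. As $\omega$ is doubling, $\|\sL u_n\|\le Nn^{-1}\|u_n\|$ in $\bL_{q,p,\theta,\omega}(\infty)$. For the elliptic estimate, omit the factor $\eta(t/n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
If $\theta\notin(\alpha_0p,\beta_0p)$, an operator with constant coefficients proves $(i)$, by Lemma \ref{lembar}$(iii)$ and Theorem \ref{thmA}$(ii)$. The same applies to $(ii)$, where $(\alpha_0,\beta_0)=(-1,0)$. For these two parts we may thus assume
\[
\max\{\alpha_0p,\ \beta_0p-d+1\}<\theta<\beta_0p .
\]
Let $s$ and $U$ be as in Lemma \ref{lemfail}, and let $s_0:=\beta_0-\alpha_0$. Then $s_0<s<s_0+d-1$.

$(i)$ Consider
\begin{equation}\label{example}
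\sL_e=-x_d^2(\varepsilon\Delta_{x'}+D_{dd})-(1+\alpha_0+\beta_0)x_dD_d-\alpha_0\beta_0+B\frac{x_d^2}{|x|^2}\,x'\cdot D_{x'} .
\end{equation}
Here $\fp(X,z)=(z-\alpha_0)(z-\beta_0)$. A direct computation gives
\[
\sL_eU=-s\frac{x_d^2}{|x|^2}\Big\{s-s_0-\varepsilon(d-1)+\big(B-(1-\varepsilon)(s+2)\big)\frac{|x'|^2}{|x|^2}\Big\}U .
\]
This vanishes for $\varepsilon=(s-s_0)/(d-1)\in(0,1)$ and $B=(1-\varepsilon)(s+2)$. Lemma \ref{lemfail} applies.

$(ii)$ Now $U=x_d|x|^{-s}$ with $1<s<d$. We use a matrix of Gilbarg--Serrin type \cite{GS}, namely $a_{ij}=\varepsilon\delta_{ij}+x_ix_j/|x|^2$. Then
\[
a_{ij}D_{ij}U=s\big(\varepsilon(s-d)+s-1\big)|x|^{-2}U,
\]
which vanishes for $\varepsilon=(s-1)/(d-s)>0$.

$(iii)$ Conjugating by a power of $x_d$, we may assume that $\alpha_0=0$, so that $s=\beta_0$. Let
\[
\sL_e=-x_d^2\Delta-(s+1)x_dD_d+(d-1)\frac{x_d^2}{|x|^2}\,x\cdot D_x .
\]
For every $\mu$,
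\[
\sL_ex_d^{-\mu}=\mu\Big(s-\mu-(d-1)\frac{x_d^2}{|x|^2}\Big)x_d^{-\mu},\qquad
\sL_e|x|^{-\mu}=\mu(s-\mu)\frac{x_d^2}{|x|^2}|x|^{-\mu}.
\]
If $0<\mu<s$, then $x_d^{-\mu}+B|x|^{-\mu}$ is a barrier of order $\mu$ for large $B$. By Lemma \ref{lembar}$(ii)$, neither $0$ nor $s$ lies in $I$. Hence $I=(0,s)$. Since $\sL_e|x|^{-s}=0$, Lemma \ref{lemfail} shows that $\theta=sp-d+1$ is not admissible.
\end{proof}

\begin{remark}
In Theorem \ref{thmA} the oscillation must be controlled at both ends. Multiply the last term of \eqref{example} by a smooth cutoff in $|x|$; this does not change $I$. If the cutoff has bounded support and equals $1$ near the origin, then $\osc(r)=0$ for large $r$. If it vanishes near the origin and equals $1$ near infinity, then $\osc(r)\le Nr$. In both cases the proof of Lemma \ref{lemfail} still works, with $\eta$ supported in $(-2,-1)$ or in $(1,2)$, respectively.
\end{remark}

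\end{document}
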